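\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}

\newenvironment{Proof}{\par\noindent{\bf Proof:}}{\hfill\rule{2mm}{2mm}\par\vspace{2ex}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ell}{\mathcal{E}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Level Crossing Probabilities in Every Dimension:\\ Sharp Bounds and Random Ellipsoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that for every genuinely $d$-dimensional random walk the segment joining the positions at times $n-1$ and $n$ meets a given bounded set with probability $O(n^{-d/2})$. This improves to $o(n^{-d/2})$ for all bounded sets exactly when the steps fail to have mean zero and finite variance. No moments, symmetry or independence of the components are assumed. The result sharpens and extends the $O(n^{-1/2})$ level crossing estimate of Siegmund-Schultze and von Weizs\"{a}cker, and it shows that all genuinely three-dimensional walks are polygonally transient. It is derived from a non-asymptotic bound for the convex hull of any number of consecutive positions. On the line we also find an optimal inequality for each $n$: among all walks whose steps have median zero, simple random walk has the largest crossing probability.
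\end{abstract}

\section{Introduction}

Let $S_n=X_1+\dots+X_n$, $S_0=0$, be a random walk whose steps are independent copies of a random vector $X$ in $\R^d$. A walk with long steps can pass over a set without landing in it, and one may ask how much more likely this is than an actual visit. For $d=1$ the question concerns the probability
\[
c_n(l)=P\big(\sgn(S_n-l)\neq\sgn(S_{n-1}-l)\big)
\]
of crossing the level $l$ at time $n$, where $\sgn 0=0$. In general we put
\[
H_{n,m}=\conv(S_n,S_{n+1},\dots,S_{n+m})
\]
and ask for the probability that $H_{n,m}$ meets a given set. For $m=1$ this hull is an edge of the polygonal path of the walk. We call the walk \emph{genuinely $d$-dimensional} if the support of $X$ spans $\R^d$.

Erd\H{o}s and Hunt \cite{EH} obtained the order $n^{-1/2}$ as an upper bound for $c_n(0)$ when the steps are symmetric and continuous. Siegmund-Schultze and von Weizs\"{a}cker \cite[Theorem 2]{SW1} proved $c_n(l)=O(n^{-1/2})$ for every walk on the line, with an unspecified constant depending on the law and the level. In \cite{SW2} they multiplied this estimate over the coordinates to show that a three-dimensional walk \emph{with independent components} is polygonally transient, that is, a.s.\ only finitely many edges meet each bounded set. They also constructed a planar walk which is transient but polygonally recurrent (see also \cite{CLOR}), so passing and landing do differ. For dependent components, a projection along the last step and the classical concentration estimates \cite{Es,Ha} give only $O(n^{-(d-1)/2})$, which is not summable for $d=3$. Related later work includes a limit theorem for the number of crossings of a centred walk with finite variance \cite{MV}, and distribution-free formulas for $P(0\in\conv(S_1,\dots,S_n))$ for symmetric walks in general position \cite{KVZ}.

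It turns out that passing obeys the same general bounds as landing in every dimension. For each genuinely $d$-dimensional walk, compact set $B$ and fixed $m$ we prove
\[
P(H_{n,m}\cap B\neq\emptyset)=O(n^{-d/2}),
\]
and $O$ becomes $o$ unless $\E|X|^2<\infty$ and $\E X=0$ (section 5, Theorem \ref{order}). On the line this identifies the walks for which the rate in \cite{SW1} is attained (Corollary \ref{line}). In dimension three it removes the independence assumption of \cite{SW2} (Corollary \ref{trans}). The underlying estimate (section 4, Theorem \ref{hull}) holds for all $n$ and $m$, uniformly in the location of the target, and its dependence on the law is explicit. For example, if $X$ is symmetric and charges no hyperplane through the origin, then
\[
\sup_{z\in\R^d}P(z\in H_{n,m})\le C_d\,(m/n)^{d/2}.
\]
Here and below $C_d$ denotes a constant which depends only on $d$ and may change from line to line. We do not try to optimize it.

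For $d=m=1$ a short monotonicity argument gives an optimal bound for every $n$ (section 2, Theorem \ref{sharp}). In higher dimensions we enclose the last steps in a random ellipsoid, and show that the concentration of the walk on this ellipsoid is small on average, however heavy the tails are (section 3, Theorem \ref{ell}). Neither argument uses the symmetrization inequality of \cite{SW1}.

\section{Level crossings for one-dimensional random walks}

In this section $d=1$. Write
\[
b_n(\theta)=\max_{0\le k\le n}\binom nk\theta^k(1-\theta)^{n-k}
\]
for the largest binomial weight, so that $b_n(\theta)\sim(2\pi\theta(1-\theta)n)^{-1/2}$.

\begin{Theorem}\label{sharp}
Let $0<\theta<1$ and $P(X>0)\le\theta\le P(X\ge0)$. Then for all $l\in\R$ and $n\ge1$
\begin{equation}\label{updown}
\frac{P(S_{n-1}\le l<S_n)}{\theta}+\frac{P(S_n\le l<S_{n-1})}{1-\theta}\le b_{n-1}(\theta).
\end{equation}
For every $\theta$ and $n$ there are a law and a level giving equality. Moreover $c_n(l)\le2\max(\theta,1-\theta)\,b_{n-1}(\theta)$. In particular, if $0$ is a median of $X$, then
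\begin{equation}\label{median}
c_n(l)\le 2^{1-n}\binom{n-1}{\lfloor (n-1)/2\rfloor},
\end{equation}
with equality for all $n$ for simple random walk and $l=0$.
\end{Theorem}

The proof combines a Bernoulli decomposition of the steps, a familiar device for concentration functions (see \cite{AGKW}), with a form of the fact that threshold functions have the largest total influence among monotone Boolean functions (see \cite{FK}).

\medskip
\begin{Proof}
1. By the choice of $\theta$ we may write $X_i=\eta_iU_i-(1-\eta_i)V_i$, where $(\eta_i)$, $(U_i)$, $(V_i)$ are three independent i.i.d.\ sequences, $U_i,V_i\ge0$, and $P(\eta_i=1)=\theta=1-P(\eta_i=0)$. An upward crossing requires $\eta_n=1$ and a downward crossing requires $\eta_n=0$. So the left side of (\ref{updown}) equals
\begin{equation}\label{pivot}
P(S_{n-1}-V_n\le l<S_{n-1}+U_n).
\end{equation}
Put $T_k=\sum_{i\le k}U_i-\sum_{k<i\le n}V_i$, so that $T_0\le T_1\le\dots\le T_n$. Condition on $\eta_1,\dots,\eta_{n-1}$, and suppose that $k$ of them equal $1$. Reorder the i.i.d.\ pairs $(U_i,V_i)$ so that these $k$ indices come first and the index $n$ comes next. This shows that $(S_{n-1}-V_n,S_{n-1}+U_n)$ is conditionally distributed as $(T_k,T_{k+1})$. Hence (\ref{pivot}) equals
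\[
\sum_{k=0}^{n-1}\binom{n-1}{k}\theta^k(1-\theta)^{n-1-k}\,P(T_k\le l<T_{k+1}).
\]
The events in this sum are disjoint, which proves (\ref{updown}). Equality holds if $U_i=V_i=1$ and $l=2k-n$, where $k$ is an index of maximal weight.

2. By (\ref{updown}), the indicator of $\{S_k>l\}$ changes between the times $n-1$ and $n$ with probability at most $\max(\theta,1-\theta)b_{n-1}(\theta)$. Replacing $X,l,\theta$ by $-X,-l,1-\theta$ gives the same bound for $\{S_k<l\}$. A crossing changes at least one of these indicators, so the bound for $c_n(l)$ follows, and $\theta=1/2$ gives (\ref{median}). For simple random walk $c_n(0)=P(S_{n-1}=0)+P(S_n=0)=b_{n-1}(1/2)$.
\end{Proof}

\noindent\textbf{Remark.} If $X$ is continuous and $n\ge2$, the two indicators in step 2 change simultaneously a.s., and we gain a factor $2$. For median zero this gives $c_n(l)\le\frac12b_{n-1}(1/2)\sim(2\pi n)^{-1/2}$. The constant $(2\pi)^{-1/2}$ is optimal even in the symmetric setting of \cite{EH}: take $|X|$ nearly constant in Corollary \ref{line} below. The value $(8\pi)^{-1/2}$ quoted in section 2 of \cite{SW1} should therefore be doubled.

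\section{The random ellipsoid inequality}

From now on $d$ is arbitrary. Let $D$ be the closed Euclidean unit ball, and for a positive definite matrix $A$ let $\Ell_A=A^{1/2}D$. We define
\[
Q_n(K)=\sup_{z\in\R^d}P(S_n\in z+K),\qquad W(A)=\sup_{n\ge1}n^{d/2}Q_n(\Ell_A).
\]
Thus $W$ is a deterministic function of $A$. It is Borel, because $Q_n(\Ell_A)$ is upper semicontinuous in $A$. The law of $X$ will enter our bounds only through
\[
\tau(r)=\inf_{|u|=1}P(u\cdot X>r),\qquad r\ge0.
\]
By Fatou's lemma $P(u\cdot X>r)$ is lower semicontinuous in $(u,r)$. Hence the infimum is attained, and $\tau(r)\uparrow\tau(0)$ as $r\downarrow0$.

\begin{Theorem}\label{ell}
Let $r>0$ and $\tau(r)>0$. Then for every $m\ge1$
\[
\E\,W\Big(r^2\Id+\sum_{i=1}^mX_iX_i^{\top}\Big)\le2\,(12d)^d\Big(\frac{m}{\tau(r)}\Big)^{d/2}.
\]
\end{Theorem}

The expected volume of the ellipsoid in this theorem may be infinite, so covering it by balls is of no use. Instead we use that the walk makes steps of the same kind as those which define the ellipsoid. In dimension one this comes down to the fact that $q(x)=P(|X|\ge|x|)$ satisfies $P(q(X)<s)\le s$, and hence $\E\,q(X)^{-1/2}\le2$. Proposition \ref{rank} is a multidimensional version of this observation.

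Two ingredients are adapted from earlier work. Lemma \ref{conc} is a concentration estimate of the type of Esseen \cite{Es} and Hal\'{a}sz \cite{Ha}. Its proof follows the successive choice of directions of Tao and Vu \cite{TV}, but keeps a separate parameter for each dimension. The matrix in Lemma \ref{scatter} is the inverse of an M-functional of scatter from robust statistics, see Kent and Tyler \cite{KT}.

Let $X'$ be an independent copy of $X$, let $Y=X-X'$, and put
\[
\varphi(t)=\E e^{it\cdot X},\qquad \psi(t)=1-|\varphi(t)|^2=\E(1-\cos(t\cdot Y)).
\]
Then $|\varphi|\le e^{-\psi/2}$.

\begin{Lemma}\label{conc}
Let $A$ be positive definite and $p_1,\dots,p_d>0$. Suppose that for each $j$ every $j$-dimensional linear subspace contains a vector $u\neq0$ with
\[
\E\min\Big(1,\frac{(u\cdot Y)^2}{u^{\top}Au}\Big)\ge p_j.
\]
Then $W(A)\le2\,(18d)^{d/2}(p_1\cdots p_d)^{-1/2}$.
\end{Lemma}

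\begin{Proof}
1. Replacing $X$ by $A^{-1/2}X$ we may assume $A=\Id$. Let $\gamma$ be the standard Gaussian measure on $\R^d$ and $F=e^{-n\psi/(2d)}$. For every $z$,
\[
P(|S_n-z|\le1)\le2\,\E e^{-|S_n-z|^2/2}=2\int e^{-it\cdot z}\varphi(t)^n\,\gamma(dt)\le2\int F^d\,d\gamma.
\]

2. We replace the $d$ factors $F$, one at a time and without decreasing the integral, by functions
\[
g_k(t)=\exp\big(-\lambda_k(1-\cos(t\cdot y_k))\big),\qquad\lambda_k=\frac{np_{d-k+1}}{2dw_k}.
\]
Here $0<w_k\le1$, and the distance $a_k$ of $y_k$ from the span of $y_1,\dots,y_{k-1}$ will be at least $\sqrt{w_k}$.

Suppose that $y_1,\dots,y_{k-1}$ have been chosen. Their orthogonal complement has dimension $d-k+1$. So it contains a unit vector $u$ such that $w(y)=\min(1,(u\cdot y)^2)$ satisfies $\E w(Y)\ge p_{d-k+1}$. The probability measure $\nu(dy)=w(y)P(Y\in dy)/\E w(Y)$ is carried by $\{w>0\}$, and
\[
\psi(t)\ge p_{d-k+1}\int\frac{1-\cos(t\cdot y)}{w(y)}\,\nu(dy).
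\]
Jensen's inequality gives
\[
F(t)\le\int\exp\Big(-\frac{np_{d-k+1}}{2d\,w(y)}(1-\cos(t\cdot y))\Big)\nu(dy).
\]
By Fubini's theorem there is a point $y_k$ with $w_k:=w(y_k)>0$ and
\[
\int g_1\cdots g_{k-1}F^{d-k+1}\,d\gamma\le\int g_1\cdots g_k\,F^{d-k}\,d\gamma.
\]
Also $a_k\ge|u\cdot y_k|\ge\sqrt{w_k}$, as required.

3. Let $G$ be a standard normal variable, $a,\lambda>0$ and $b\in\R$. A unimodal density $f$ satisfies $\sum_{j\in\mathbb Z}f(x+2\pi j)\le\frac1{2\pi}+\max f$, and $1-\cos x\ge2x^2/\pi^2$ on $[-\pi,\pi]$. Therefore
\[
\E e^{-\lambda(1-\cos(aG+b))}\le\Big(\frac1{2\pi}+\frac1{a\sqrt{2\pi}}\Big)\frac{\pi^{3/2}}{\sqrt{2\lambda}}\le\Big(1+\frac2a\Big)\lambda^{-1/2}.
\]
In the orthonormal basis obtained from $y_1,\dots,y_d$ by the Gram--Schmidt procedure, $t\cdot y_k$ is $a_kt_k$ plus a linear function of $t_1,\dots,t_{k-1}$. Integrating over $t_d,t_{d-1},\dots,t_1$ in this order, we obtain
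\[
\int g_1\cdots g_d\,d\gamma\le\prod_{k=1}^d\frac{3}{\sqrt{w_k\lambda_k}}=\prod_{j=1}^d\Big(\frac{18d}{np_j}\Big)^{1/2}.
\]
Together with step 1 this proves the lemma.
\end{Proof}

\begin{Lemma}\label{scatter}
Suppose that $X$ has a bounded density and bounded support, and let $0<s<1/(2d)$. Then there is a positive definite matrix $M$ such that
\begin{equation}\label{M1}
\E\min(1,X^{\top}MX)\le2ds
\end{equation}
and
\begin{equation}\label{M2}
\E\min\Big(1,\frac{(u\cdot X)^2}{u^{\top}M^{-1}u}\Big)\ge s\quad\text{for all }u\ne0.
\end{equation}
\end{Lemma}

\begin{Proof}
On the open cone of positive definite matrices consider the smooth function
\[
\Phi(M)=\E\log(1+X^{\top}MX)-s\log\det M.
\]
There is $\delta>0$ with $P(|v\cdot X|\ge\delta)\ge1/2$ for all unit vectors $v$. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $M$. Taking for $v$ an eigenvector belonging to $\lambda_1$, we get
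\[
\Phi(M)\ge\frac12\log(1+\delta^2\lambda_1)-s\sum_{i=1}^d\log\lambda_i\ge\sum_{i=1}^d\Big(\frac{\log(1+\delta^2\lambda_i)}{2d}-s\log\lambda_i\Big).
\]
Each summand is bounded below and tends to infinity as $\lambda_i\to0$ or $\lambda_i\to\infty$. So $\Phi$ attains its minimum. At a minimizer the gradient vanishes, that is,
\begin{equation}\label{crit}
\E\,\frac{XX^{\top}}{1+X^{\top}MX}=sM^{-1}.
\end{equation}
Multiply by $M$ and take the trace. Since $\min(1,a)\le2a/(1+a)$, this gives (\ref{M1}). Next let $\xi=(u\cdot X)^2/(u^{\top}M^{-1}u)$. By the Cauchy--Schwarz inequality $\xi\le X^{\top}MX$, so $\min(1,\xi)\ge\xi/(1+X^{\top}MX)$. The last expression has mean $s$ by (\ref{crit}), which proves (\ref{M2}).
\end{Proof}

For $a,b\ge0$ put $\rho(a,b)=\min(1,a/b)$ if $b>0$, and $\rho(a,0)=1$. For a probability measure $\mu$ on $\R^d$ and $\mathbf x=(x_1,\dots,x_m)\in(\R^d)^m$ define
\begin{equation}\label{qdef}
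q_j(\mu,\mathbf x)=\inf_{\dim L=j}\ \sup_{u\in L,\,|u|=1}\ \int\rho\Big((u\cdot y)^2,\sum_{i=1}^m(u\cdot x_i)^2\Big)\mu(dy),
\end{equation}
where $1\le j\le d$ and $L$ runs through linear subspaces.

\begin{Proposition}\label{rank}
For every law $\mu$ of $X$, the random variables $q_j=q_j(\mu,(X_1,\dots,X_m))$ satisfy
\[
\E\,(q_1\cdots q_d)^{-1/2}\le(8dm)^{d/2}.
\]
\end{Proposition}

\begin{Proof}
1. The function $\rho$ is bounded and upper semicontinuous. By the portmanteau theorem the integral in (\ref{qdef}) is jointly upper semicontinuous in $(\mu,\mathbf x,u)$, with the weak topology for $\mu$. It follows that the supremum over the compact unit sphere of $L$ is attained, and that $q_j$ is upper semicontinuous in $(\mu,\mathbf x)$. Thus $(q_1\cdots q_d)^{-1/2}$ is lower semicontinuous with values in $[1,\infty]$.

The vectors $X_i\mathbf 1_{\{|X_i|\le k\}}+U_i/k$, with independent $U_i$ uniform on $D$, converge to $X_i$ as $k\to\infty$. By Fatou's lemma it is enough to treat their laws. So we may assume that $X$ has a bounded density and bounded support.

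2. We show that for all $s_1,\dots,s_d>0$
\begin{equation}\label{joint}
P(q_1<s_1,\dots,q_d<s_d)\le\prod_{j=1}^d\min(1,2dms_j).
\end{equation}
Let $J=\{j:2dms_j<1\}$, which we may assume to be non-empty. For $j\in J$ take $M_j$ from Lemma \ref{scatter} with $s=s_j$, and put $f_j(x)=\min(1,x^{\top}M_jx)$. We claim that $q_j<s_j$ implies
\begin{equation}\label{robust}
\sum_{i\in\{1,\dots,m\}\setminus I}f_j(X_i)\ge1\quad\text{for all }I\subset\{1,\dots,m\}\text{ with }\#I<j.
\end{equation}
Indeed, suppose that (\ref{robust}) fails for some $I$. Then $\sum_{i\notin I}X_i^{\top}M_jX_i<1$. Every $j$-dimensional subspace contains a unit vector $u$ orthogonal to all $X_i$ with $i\in I$. For this vector the Cauchy--Schwarz inequality gives
\[
\sum_{i=1}^m(u\cdot X_i)^2\le u^{\top}M_j^{-1}u\sum_{i\notin I}X_i^{\top}M_jX_i\le u^{\top}M_j^{-1}u.
\]
As $\rho$ is non-increasing in its second argument, (\ref{M2}) yields $q_j\ge s_j$. This proves the claim.

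Now consider
\[
N=\sum_{\iota}\prod_{j\in J}f_j(X_{\iota(j)}),
\]
where $\iota$ runs through the injective maps from $J$ to $\{1,\dots,m\}$. On the event in (\ref{joint}) we have $N\ge1$. To see this, sum first over $\iota(j)$ for the largest $j\in J$, keeping the other values of $\iota$ fixed. Fewer than $j$ indices are excluded, so this inner sum is at least $1$ by (\ref{robust}). Then repeat with the next largest element of $J$, and so on. On the other hand, independence and (\ref{M1}) give $\E N\le\prod_{j\in J}2dms_j$. So (\ref{joint}) follows from Markov's inequality.

3. By Fubini's theorem and (\ref{joint}),
\begin{align*}
\E\,(q_1\cdots q_d)^{-1/2}&=\int_{(0,\infty)^d}P(q_1<t_1^{-2},\dots,q_d<t_d^{-2})\,dt\\
&\le\Big(\int_0^\infty\min(1,2dm\,t^{-2})\,dt\Big)^d=(8dm)^{d/2}.
\end{align*}
\end{Proof}

\begin{Proof}
(of Theorem \ref{ell}). Fix $\mathbf x$ and a unit vector $u$. Put $A=r^2\Id+\sum_ix_ix_i^{\top}$ and $b=\sum_i(u\cdot x_i)^2$, so that $u^{\top}Au=b+r^2$. Given $X$, with probability at least $\tau(r)$ we have both $|u\cdot X'|>r$ and $(u\cdot X)(u\cdot X')\le0$. In that case $(u\cdot Y)^2\ge(u\cdot X)^2+r^2$. Since $\rho(a+r^2,b+r^2)\ge\rho(a,b)$, it follows that
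\[
\E\min\Big(1,\frac{(u\cdot Y)^2}{u^{\top}Au}\Big)\ge\tau(r)\,\E\,\rho\big((u\cdot X)^2,b\big).
\]
Hence Lemma \ref{conc} applies with $p_j=\tau(r)q_j(\mu,\mathbf x)$ whenever these numbers are positive, and
\[
W(A)\le2\Big(\frac{18d}{\tau(r)}\Big)^{d/2}\prod_{j=1}^dq_j(\mu,\mathbf x)^{-1/2}.
\]
Insert $\mathbf x=(X_1,\dots,X_m)$ and apply Proposition \ref{rank}, noting that $18d\cdot8d=(12d)^2$.
\end{Proof}

\section{The general hitting estimate}

We can now bound the hitting probabilities of $H_{n,m}$ uniformly in all parameters.

\begin{Theorem}\label{hull}
For every random walk in $\R^d$, every $r\ge0$ with $\tau(r)>0$, and all $n,m\ge1$,
\begin{equation}\label{main}
\sup_{z\in\R^d}P\big(\dist(z,H_{n,m})\le r\big)\le C_d\,\sqrt m\,\Big(\frac{m}{\tau(r)\,n}\Big)^{d/2}.
\end{equation}
If $X$ is symmetric, the factor $\sqrt m$ can be omitted.
\end{Theorem}

Each of the exponents is optimal. Let $X$ be Gaussian with mean $v$ and covariance $\Id$. Then $n^{d/2}P(nv\in H_{n,m})\to(2\pi)^{-d/2}\E\vol(H_{0,m})$. For $m\ge d$ the hull $H_{0,m}$ contains the simplex with vertices $0,S_k,S_{2k},\dots,S_{dk}$, where $k=\lfloor m/d\rfloor$. Its expected volume is of order $m^{d/2}$ if $v=0$ and of order $m^{(d+1)/2}$ if $v\ne0$. For the exponent of $\tau$, take simple random walk on $\mathbb Z^d$ which moves with probability $\alpha\le1/2$ and otherwise rests. Here $\tau(0)=\alpha/(2d)$ and $P(S_n=0)\sim(2\pi\alpha n/d)^{-d/2}$.

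The following standard maximal estimates are needed only to obtain the right powers of $m$.

\begin{Lemma}\label{max}
Let $x_1,\dots,x_m\in\R^d$ satisfy $\sum_ix_ix_i^{\top}\le\Id$, and let $\bar x$ be their average. Let $\pi$ be a uniform random permutation and $\varepsilon_i$ independent uniform signs. Then each of the random variables
\[
\max_{k\le m}\Big|\sum_{i\le k}(x_{\pi(i)}-\bar x)\Big|,\qquad\max_{k\le m}\Big|\sum_{i\le k}\varepsilon_ix_i\Big|
\]
has $d$-th moment at most $C_d$.
\end{Lemma}

\begin{Proof}
It suffices to treat one coordinate, that is, real numbers $a_i$ with $\sum a_i^2\le1$. For random signs the assertion follows from the inequalities of Doob and Khinchin.

For permutations we may assume $\sum a_i=0$, as centring does not increase $\sum a_i^2$. Put $T_k=\sum_{i\le k}a_{\pi(i)}$ and $h=\lfloor m/2\rfloor$. The sequence $T_k/(m-k)$, $0\le k<m$, is a martingale, so Doob's inequality gives
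\[
\big\|\max_{k\le h}|T_k|\big\|_{2d}\le\frac{2m}{m-h}\|T_h\|_{2d}\le4\|T_h\|_{2d}.
\]
The expectation of a convex function of a sample sum is at most as large without replacement as with replacement \cite[Theorem 4]{Ho}. Since $e^a\le1+a+a^2$ for $|a|\le1$, we get
\[
\E e^{\pm T_h}\le\Big(\frac1m\sum_ie^{\pm a_i}\Big)^h\le\Big(1+\frac1m\Big)^h\le2.
\]
Thus $\|T_h\|_{2d}\le C_d$. The indices $k>h$ are covered by the fact that $(T_{m-k})_k$ has the law of $(-T_k)_k$.
\end{Proof}

\begin{Proof}
(of Theorem \ref{hull}). 1. Since $\tau(r)\uparrow\tau(0)$ as $r\downarrow0$, we may assume $r>0$. The set $H_{n,m}-S_n$ is independent of $S_n$ and distributed as $H=H_{0,m}$. So it is enough to find a random variable $Z$ with
\begin{equation}\label{dom}
Q_n(rD-H)\le n^{-d/2}Z\ \text{ for all }n\ge1,\qquad\E Z\le C_d\sqrt m\,\Big(\frac m{\tau(r)}\Big)^{d/2},
\end{equation}
without the factor $\sqrt m$ in the symmetric case. Here $rD-H=\{x-y:x\in rD,\ y\in H\}$.

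2. Let $A=r^2\Id+\sum_{i\le m}X_iX_i^{\top}$ and $x_i=A^{-1/2}X_i$. Then $rD\subset\Ell_A$ and $\sum_ix_ix_i^{\top}\le\Id$. The latter implies $|\sum_ix_i|\le\sqrt m$ by the Cauchy--Schwarz inequality. Put $R=\max_{k\le m}|\sum_{i\le k}(x_i-\bar x)|$. The set $A^{-1/2}(rD-H)$ lies within distance $R+1$ of a segment of length at most $\sqrt m$. A ball of radius $t$ can be covered by $(2t+1)^d$ unit balls, so this set can be covered by $2\sqrt m\,(2R+5)^d$ unit balls. Hence the first part of (\ref{dom}) holds with
\[
Z=2\sqrt m\,(2R+5)^d\,W(A).
\]
Permuting $X_1,\dots,X_m$ changes neither their joint law nor the matrix $A$. Averaging over all permutations and using Lemma \ref{max}, we get $\E Z\le C_d\sqrt m\,\E W(A)$. Theorem \ref{ell} now gives the second part of (\ref{dom}).

3. If $X$ is symmetric, take instead $R=\max_{k\le m}|\sum_{i\le k}x_i|$. Then $A^{-1/2}(rD-H)\subset(R+1)D$, and we can use $Z=(2R+3)^dW(A)$. Changing the signs of some $X_i$ preserves their joint law and the matrix $A$. So Lemma \ref{max} gives $\E Z\le C_d\,\E W(A)$, and Theorem \ref{ell} completes the proof.
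\end{Proof}

\section{The exact order and polygonal transience}

The variable $Z$ in (\ref{dom}) does not depend on $n$. By dominated convergence we can therefore transfer local limit statements from the positions of the walk to their convex hulls. Part (b) of the next theorem is a routine consequence of local limit theory and is included to show that (a) covers all possible cases. For the positions themselves, the gain from infinite variance goes back to Esseen \cite{Es}.

\begin{Theorem}\label{order}
Let $(S_n)$ be genuinely $d$-dimensional, $m\ge1$ and $B\subset\R^d$ compact. Then
\[
h_n:=P(H_{n,m}\cap B\ne\emptyset)=O(n^{-d/2}).
\]
More precisely, one of the following two cases occurs.

(a) If $\E|X|^2=\infty$, or if $\E|X|^2<\infty$ and $\E X\ne0$, then $h_n=o(n^{-d/2})$.

(b) If $X$ has mean zero and finite covariance matrix $\Sigma$, then $\liminf n^{d/2}h_n>0$ whenever $B$ is a sufficiently large ball about the origin. If in addition $|\varphi(t)|<1$ for all $t\ne0$, then for every compact convex $B$
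\begin{equation}\label{limit}
\lim_{n\to\infty}n^{d/2}h_n=\frac{\E\vol(B-H_{0,m})}{\sqrt{(2\pi)^d\det\Sigma}}.
\end{equation}
\end{Theorem}

\begin{Proof}
1. Suppose that $\tau(0)=0$. Then there is a unit vector $u$ with $u\cdot X\le0$ a.s., and $P(u\cdot X<0)>0$ because the support spans $\R^d$. So we are in case (a). With $c=\max_{x\in B}|x|$ we have
\[
h_n\le P(u\cdot S_n\ge-c)\le e^c(\E e^{u\cdot X})^n,
\]
which decays exponentially.

2. From now on $\tau(0)>0$. Fix $r>0$ with $\tau(r)>0$. Let $\mu_n$ be the law of $S_n$, so that $h_n=\E\mu_n(B-H_{0,m})$. Covering $B$ by finitely many balls of radius $r$, we see from (\ref{dom}) that
\begin{equation}\label{dom2}
\E\sup_{n\ge1}n^{d/2}\mu_n(B-H_{0,m})<\infty.
\end{equation}
This proves $h_n=O(n^{-d/2})$. By dominated convergence, (a) will follow if $n^{d/2}\mu_n(K)\to0$ for each fixed compact set $K$.

3. As $\tau(0)>0$, the support of $Y$ spans $\R^d$. Choose $\delta>0$ so small that $\E(YY^{\top}\mathbf 1_{\{|Y|\le1/\delta\}})$ is positive definite. Then there is $c>0$ with $\psi(t)\ge c|t|^2$ for $|t|\le\delta$. Let $\mathcal F$ be the class of real functions $f(x)=\int e^{it\cdot x}\hat f(t)\,dt$ with $\hat f$ smooth and supported in $\delta D$. For $f\in\mathcal F$,
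\begin{equation}\label{fourier}
n^{d/2}\,\E f(S_n)=\int\hat f(t/\sqrt n)\,\varphi(t/\sqrt n)^n\,dt,
\end{equation}
and the integrand is bounded in modulus by $\|\hat f\|_\infty e^{-c|t|^2/2}$.

If $\E|X|^2=\infty$, then $\E|Y|^2=\infty$, so $\{t:\E(t\cdot Y)^2<\infty\}$ is a proper linear subspace. Outside it $n\psi(t/\sqrt n)\to\infty$ by Fatou's lemma. Hence (\ref{fourier}) tends to $0$.

If $\E|X|^2<\infty$, the covariance matrix $\Sigma$ is positive definite. By the central limit theorem and dominated convergence, (\ref{fourier}) equals
\[
\hat f(0)\int e^{i\sqrt n\,t\cdot\E X}e^{-t^{\top}\Sigma t/2}\,dt+o(1).
\]
This tends to $0$ if $\E X\ne0$, and to $((2\pi)^d\det\Sigma)^{-1/2}\int f$ if $\E X=0$.

4. Let $g_0$ be a real function with a smooth compactly supported Fourier transform and $g_0(0)=2$. Given a compact set $K$, the function $g(x)=g_0(\varepsilon x)^2$ belongs to $\mathcal F$ and dominates $\mathbf 1_K$ if $\varepsilon>0$ is small. With steps 2 and 3 this proves (a).

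In case (b) fix such a $g$ and let $f(x)=(1-|x|^2/\kappa^2)g(x)$. Then $f\in\mathcal F$, $f\le\|g\|_\infty\mathbf 1_{\kappa D}$, and $\int f>0$ for large $\kappa$. So $\liminf n^{d/2}\mu_n(\kappa D)>0$ by step 3, and the lower bound follows from $h_n\ge\mu_n(B)$.

Finally, let $|\varphi(t)|<1$ for $t\neq0$. Stone's local limit theorem \cite{St} gives
\[
n^{d/2}\mu_n(K)\to((2\pi)^d\det\Sigma)^{-1/2}\vol(K)
\]
for cubes, and hence for all bounded Borel sets $K$ whose boundary has volume zero. This applies to the compact convex set $B-H_{0,m}$, and (\ref{dom2}) yields (\ref{limit}).
\end{Proof}

\begin{Corollary}\label{line}
Let $d=1$ and $l\in\R$. If $\E X=0$ and $0<\sigma^2=\E X^2<\infty$, then
\[
0<\liminf_{n\to\infty}\sqrt n\,c_n(l)\le\limsup_{n\to\infty}\sqrt n\,c_n(l)<\infty,
\]
and the limit exists and equals $\E|X|/(\sigma\sqrt{2\pi})$ if $X$ is not concentrated on an arithmetic progression. For every other random walk $c_n(l)=o(n^{-1/2})$.
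\end{Corollary}

\begin{Proof}
We may assume $P(X\ne0)>0$. A crossing occurs exactly when $X_n\ne0$ and $l\in H_{n-1,1}$. Thus
\[
c_n(l)=P(l\in H_{n-1,1})-P(X=0)P(S_{n-1}=l).
\]
Theorem \ref{order} gives the upper bounds. It also gives the limit, since in that case $P(S_{n-1}=l)=o(n^{-1/2})$ by Stone's theorem.

It remains to prove the lower bound for a centred lattice law with finite variance and maximal span $h$. Choose atoms $x>0>y$ of $X$. Since $x-y\ge h$, the interval $[l-x,l-y]$ contains a point $v_n$ of $(n-1)x+h\mathbb Z$. The $v_n$ are bounded, so Gnedenko's local limit theorem \cite[\S49]{GK} gives $P(S_{n-1}=v_n)\sim h/(\sigma\sqrt{2\pi n})$. From $v_n$, the step $x$ produces a crossing if $v_n\le l$, and the step $y$ does so if $v_n>l$.
\end{Proof}

\begin{Corollary}\label{trans}
Let $(S_n)$ be genuinely $d$-dimensional with $d\ge3$. Then for each fixed $m$
\[
\dist(0,H_{n,m})\to\infty\quad\text{a.s.}
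\]
In particular the walk is polygonally transient. If $X$ is symmetric, the same holds with $m$ replaced by $m_n=\lceil n/(\log n)^\beta\rceil$ for any $\beta>2/(d-2)$.
\end{Corollary}

\begin{Proof}
The first assertion follows from Theorem \ref{order} and the Borel--Cantelli lemma, applied to the balls of integer radius.

If $X$ is symmetric, then $P(u\cdot X>0)>0$ for all $u\ne0$, so $\tau(r)>0$ for some $r>0$. Let $M_k$ be the maximum of $m_n$ over $2^k\le n<2^{k+1}$, which is of order $2^kk^{-\beta}$. For $n$ in this range, $H_{n,m_n}$ is contained in one of the sets $H_{2^k+jM_k,\,2M_k}$ with $0\le j\le2^k/M_k$. Cover a given ball by finitely many balls of radius $r$. By the symmetric case of Theorem \ref{hull}, the probability that one of these sets meets the given ball is
\[
O\big((M_k/2^k)^{d/2-1}\big)=O(k^{-\beta(d-2)/2}).
\]
This is summable in $k$, and the Borel--Cantelli lemma applies again.
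\end{Proof}

\end{document}
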